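# Boson stars with the exact disc spectrum of a Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the thermal emission of a steady, thin accretion disc can always tell a static boson star from a black hole. Earlier numerical work found stars with harder spectra, and others whose spectra agree approximately. We prove that the agreement can be exact. For a suitable positive self-interaction there is a regular, nodeless boson star whose Page–Thorne flux equals, at every radius, that of a Schwarzschild black hole with the same mass and accretion rate. A second star reproduces the face-on direct image at every frequency, with redshift and light bending included. These stars obey the dominant and strong energy conditions, have $2m(r)/r<0.072$, and admit stable circular orbits down to the centre. For a disc of finite size, the flux can also be matched by an exponentially localized star. For an unbounded disc, we show that no exponentially localized star with an analytic potential matches the spectrum.

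PACS numbers: 04.40.-b, 98.62.Mw, 04.70.-s

## 1. Introduction

Boson stars are among the simplest alternatives to black holes as models of dark, massive objects. They have neither a horizon nor a surface, so gas can orbit inside them. It is natural to look for a trace of this in the light of an accretion disc.

Torres [1] computed the thin-disc spectrum of a boson star of maximal mass. He found stable circular orbits at all radii and a spectrum much harder than that of a Schwarzschild black hole of equal mass. Guzmán [2], and Guzmán and Rueda-Becerril [3], then showed numerically that less compact stars approximately reproduce the black hole spectrum. Millauro et al. [4] reached a similar conclusion for fermionic cores.

Two other forms of imitation have been studied since. Very compact solitonic stars have a marginally stable orbit near $6M$, and their discs resemble black hole discs because the geometries nearly coincide there [5,6]. Stars whose orbital angular velocity peaks away from the centre can stall the inflow and display a dark region [7,8]. Jaramillo et al. [9] have recently obtained one of roughly the Schwarzschild size with a stable star.

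These comparisons are numerical and approximate. Must some difference always remain when the star has no innermost stable orbit? Does a perfect imitation need a strong gravitational field? We shall show that the answer to both questions is no, by prescribing the emission and solving the Einstein–Klein–Gordon equations for the star (Theorems 1 and 2). We shall also find an obstruction that applies to the polynomial potentials usually considered (Theorem 3).

We borrow two ideas. Reading the potential off a solution is a known device for real scalar fields [10]. The construction also stays close to the regime in which a boson star behaves as a fluid [11].

The potential is thus an output of the problem, and we do not derive it from particle physics. We do not study the dynamical stability of the stars. As in [1–3], the gas is test matter, and its fate at the centre is left aside.

## 2. Thin disc in a static space-time

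We set $G=c=1$ and, except in Section 6.2, take the total mass as the unit of length. The metric is
$$ds^2=-B\,dt^2+\frac{dr^2}{ZB}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad ZB=1-\frac{2m(r)}r. \tag{1}$$
A prime means $d/dr$, and $[g]=rg'/g$ is the logarithmic slope of $g$. Circular orbits have $\Omega^2=B'/2r$. We define
$$q=-r\Omega\Omega',\quad V=r^2\Omega^2,\quad W=B-V,\quad A=B+V,\quad Y=W+2r^2q,$$
and $u=V/B$, $v=V/W$. Then
$$(\Omega^2)'=-2q/r,\qquad W'=2rq,\qquad Y'=2(r^3q)'/r. \tag{2}$$
The specific energy and angular momentum are $E=B/\sqrt W$ and $L=r^2\Omega/\sqrt W$, so that $E-\Omega L=\sqrt W$. An orbit is stable when
$$[L]=2-q/\Omega^2-r^2q/W>0. \tag{3}$$

The power per unit area is given by the Page–Thorne formula [12],
$$D=\frac{\dot M}{4\pi}f,\qquad f=-\frac{\sqrt Z\,\Omega'}{rW}\,I=\frac{\sqrt Z\,q\,\vartheta}{W},\qquad I=\int_{r_i}^r\sqrt W\,dL=r^2\Omega\,\vartheta, \tag{4}$$
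where the last equality defines $\vartheta$. We use the prefactor $1/\sqrt{-g}=\sqrt Z/r$ of [12]; the one printed in [1,3] has an extra factor $B$. For the black hole $r_i=6$. For the star $r_i=0$, and integration by parts gives
$$1-\vartheta=\frac1{r^2\Omega}\int_0^r\frac{\Omega\,t^3q}{W}\,dt,\qquad [\vartheta]=\Big(\frac1\vartheta-1\Big)[L]-\frac{r^2q}W. \tag{5}$$

The spectrum is a sum of black bodies,
$$\mathcal L(\nu)\propto\nu^3\int\frac{b\,db}{e^{h\nu/k_BT(b)}-1},\qquad \sigma T^4=\frac{\dot M}{4\pi}P(b). \tag{6}$$
We call $P$ the *profile* and treat two prescriptions for it.

**(I)** As in [1–3], $b=r$ and $P=f$. The inclination enters only through an overall factor.

**(II)** The disc is seen face-on, and each ray is traced back until it first meets the equatorial plane. Here $b(r)$ is the impact parameter. The redshift factor is $1/u^t=\sqrt W$, so $P=W^2f$. For an opaque disc reaching the centre this is the whole image. For a black hole it is the direct image [13].

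To find $b(r)$, put $x=r/\sqrt B$, so that $[x]=1/(1+v)$. A ray makes an angle $\chi$ with the radial direction, where $\sin\chi=b/x$. It sweeps a polar angle $n\,|d\chi|$, with $n=\sqrt B/(\sqrt Z\,W)$. Regarding $n$ as a function of $x$, the emission angle $\alpha$ is fixed by
$$\int_0^\alpha n(b/\sin\chi)\,d\chi=\frac\pi2,\qquad b=x\sin\alpha. \tag{7}$$
Differentiating this condition gives
$$\beta\equiv[b]=\frac1{(1+v)(1+\zeta)},\qquad \zeta=\frac{\cot\alpha}{n(x)}\int_0^\alpha\frac{dn}{d\ln x}\,d\chi. \tag{8}$$
In prescription (I) we put $\beta=1$.

*Remark on scaling.* The profile does not involve $\dot M$. Equal profiles therefore give equal spectra for every common accretion rate. Other masses follow by rescaling lengths by $M$ and the scalar potential by $M^{-2}$.

## 3. The black hole profile

We shall need only a few inequalities for the Schwarzschild disc. There $Z=1$, $W=1-3/r$, $q=3/(2r^3)$, and
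$$I=\sqrt r-C_S+\sqrt3\,\operatorname{artanh}\sqrt{3/r},\qquad C_S=\sqrt6+\sqrt3\ln(1+\sqrt2). \tag{9}$$
Let $z=\sqrt{r/6}\ge1$. Then
$$\frac{dI}{d\sqrt r}=1-\frac1{2z^2-1}\le1-\frac1{(2z-1)^2},\qquad\text{so}\qquad \vartheta\le\frac{(z-1)^2}{z(z-\frac12)}.$$
This bounds the slope of $r^3f$:
$$\gamma_S\equiv[r^3f]=\frac{(z^2-1)/\vartheta-z^2-\frac12}{2z^2-1}\ge\frac{3z^2-2z+1}{2(z-1)(2z^2-1)}\ge\frac3{4z}>\frac{1.83}{\sqrt r}.$$
With $s=z-1$, it also gives
$$\frac1{4r^2f}\ge\frac1{4s^2}+s^2+\frac7{4s}+\frac{7s}2+4\ge5+\frac7{\sqrt2},$$
so $r^2f<0.026$. Finally, $rfE=(E-\Omega I/\sqrt W)'$ and $rfL=(L-I/\sqrt W)'$. Since $E\ge\sqrt{8/9}$ and $L\ge\sqrt r$,
$$\int_6^\infty2rf\,dr\le2\big(\sqrt{9/8}-1\big)<0.122,\qquad\int_6^\infty r^{3/2}f\,dr\le C_S-2\sqrt3<0.512.$$

Accordingly, we call a $C^1$ profile $P\ge0$ on $[0,\infty)$ *admissible* if:

- **(a)** $P(0)=0$ and $P'(b)=o(b)$ at the origin. At infinity $b^3P\to3/2$, and $b^{3/2}(b^3P)'$ has a finite limit.
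- **(b)** $\Gamma\equiv d\ln(b^3P)/d\ln b\ge\min(1,\,1.83/\sqrt b)$ wherever $P>0$.
- **(c)** $b^2P\le0.026$, $\ \int2bP\,db\le0.122$, and $\int b^{3/2}P\,db\le0.512$.

Let $P_S$ be the Schwarzschild profile, extended by zero inside $b_0=b(6)$. It is $C^1$ because $f$ has a double zero at $r=6$. We have just shown that it is admissible in prescription (I), with (a) following from Eq. (9).

In prescription (II), $n^2=(1+v)(1+3v)$ decreases outwards. Along a ray $dn/d\ln x=-\tan\chi\,dn/d\chi$, so Eq. (8) gives $1/n\le1+\zeta\le1$. Equation (7) gives $\sin\alpha\ge2\alpha/\pi\ge1/n$. Hence
$$(1+v)^{-1}\le\beta\le B^{-1/2},\qquad (1+v)^{-2}\le b/r\le B^{-1/2}.$$
Condition (c) survives the change of variable because $W^2B^{-7/4}\le1$. For (b) we have $\Gamma=3+(\gamma_S-3+6v)/\beta$. This is either at least 3, or at least $(1+v)\gamma_S\ge1.83/\sqrt b$. Condition (a) holds because $b/r$ and $\beta$ are $1+O(1/r)$.

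We can also close the central hole without changing the spectrum of an unbounded disc. Define
$$\hat P_S(b)=P_S\Big(\sqrt{b^2+b_0^2}\Big). \tag{10}$$
This substitution preserves $b\,db$, and with it Eq. (6) and conditions (a) and (c). Put $\lambda=b_0^2/(b^2+b_0^2)$ and $\Gamma_0=\min(1,1.83/\sqrt b)$. The new slope is at least $3\lambda+(1-\lambda)^{5/4}\Gamma_0\ge\Gamma_0$.

Thus *$P_S$ and $\hat P_S$ are admissible in both prescriptions.*

## 4. A non-relativistic example

The Newtonian problem shows what to expect. There $f=q$ for a disc that starts at the centre. Prescribe the point-mass flux $f=\frac32r^{-3}(1-\sqrt{6/r})$ for $r>6$, and zero inside. Equation (2) then gives the enclosed mass
$$r^3\Omega^2=1-\frac67\sqrt{\frac6r}\quad(r\ge6),\qquad r^3\Omega^2=\frac17\Big(\frac r6\Big)^3\quad(r\le6).$$
This is a uniform core with a halo of density proportional to $r^{-7/2}$. The mass left outside each orbit dims the disc by exactly the amount usually attributed to the inner edge.

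In general relativity the flux depends non-locally on both metric functions, and the source must be a scalar field. We now solve that problem.

## 5. The relativistic construction

### 5.1 Field equations

Put $j=-Z'/2r$, $X=(1-ZY)/r^2$, $\Pi=8\pi p_r$ and $\Delta=8\pi(p_r-p_t)$. Einstein's equations for the metric (1) become
$$4\pi(\rho+p_r)=Bj,\qquad \Pi=\frac{Z(B+2V)-1}{r^2}=Z(3\Omega^2-2q)-X,\qquad Aj=X+\Delta. \tag{11}$$
Differentiating and using Eq. (2), we get
$$X'=-\frac{4r(\Omega^2-q)}AX+\frac{2Y\Delta}{rA}-\frac{2Z(r^3q)'}{r^3}, \tag{12}$$
$$\Pi'=-jB'-2\Delta/r. \tag{13}$$

A field $\Phi=\phi(r)e^{-i\omega t}$ with Lagrangian $-|\nabla\Phi|^2-U(|\Phi|^2)$ has
$$\rho+p_r=2\omega^2\phi^2/B+2ZB\phi'^2,\qquad p_r-p_t=2ZB\phi'^2,\qquad\rho-p_r=2U. \tag{14}$$
The last relation will define $U$. Introduce
$$\psi=\sqrt{8\pi}\,\omega\phi,\qquad H=B^2X/A,\qquad e=\psi^2-H,\qquad\kappa^2=A/(ZB^2W).$$
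For decreasing $\phi$, the first two relations in (14) are equivalent to
$$\psi'=-\omega\kappa\sqrt e,\qquad\Delta=\frac{2A}{BW}\,e. \tag{15}$$
By Eq. (4), the disc has a given profile $P$ if
$$q=\frac{W^{1-2k}P(b)}{\sqrt Z\,\vartheta}, \tag{16}$$
where $k=0$ in prescription (I) and $k=1$ in (II).

We solve Eqs. (11), (15) and (16) as a fixed-point problem. Fix an admissible $P$, and take $R_0\ge4$ such that $b^3P\ge1$ for $b\ge R_0/2$. Let $\mathcal K$ be the set of continuous pairs $(q,\Delta)$ on $[0,\infty)$, with $q$ Lipschitz, such that:

- **(K1)** $0\le r^2q\le0.03$, $\ \int2rq\,dr\le0.15$, and $\int r^{3/2}q\,dr\le0.63$.
- **(K2)** $r^3q\le3/2$ and $(r^3q)'\ge0$, with $(r^3q)'\ge0.01\,r^{-3/2}$ for $r\ge R_0$.
- **(K3)** $q(0)=0$ and $|q'|\le Kr(1+r)^{-5}$.
- **(K4)** $0\le\Delta\le\delta\,r^2(1+r)^{-13/2}$.

We choose first $K$ large, then $\delta$ small, and finally $\omega$ large. The set $\mathcal K$ is convex, is closed under locally uniform convergence, and contains $(P,0)$. Below, $c$ and $C$ denote positive constants independent of $\delta$, $\omega$ and the element of $\mathcal K$.

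### 5.2 The metric and its geodesics

Given $(q,\Delta)\in\mathcal K$, define
$$\Omega^2=\int_r^\infty\frac{2q}t\,dt,\qquad W=1-\int_r^\infty2tq\,dt,\qquad B=W+r^2\Omega^2.$$
Then $B'=2r\Omega^2$ and $c\le(1+r)^3\Omega^2\le C$. Since $r^3q$ is non-decreasing, $2q\le3\Omega^2$, and so $r^3\Omega^2$ is non-decreasing too.

The functions $1-W-3V$ and $\int_r^\infty t^{3/2}q\,dt-3\sqrt r\,V$ vanish at infinity. Their derivatives are negative multiples of $3\Omega^2-2q$, so both functions are non-negative. Writing $\bar v(r)=\sup_{t\ge r}v(t)$ and using (K1), we obtain
$$0.85\le W\le B+2V\le1,\qquad V\le0.03,\qquad\bar v\le0.036,\qquad3\bar v\le\frac1{0.85\sqrt r}\int_r^\infty t^{3/2}q\,dt. \tag{17}$$
Equation (3) now gives $0.46<[L]\le2$, so all circular orbits exist and are stable. From Eqs. (4) and (5),
$$\sqrt{0.85}\le\vartheta\le1,\qquad1-\vartheta\le\frac1{0.85\sqrt r}\int_0^rt^{3/2}q\,dt. \tag{18}$$

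The last of Eqs. (11) is linear in $Z$. Its bounded solution is
$$Z(r)=\int_r^\infty\frac{1+t^2\Delta}{Y}\;\frac{2Y}{tA}\exp\Big(-\int_r^t\frac{2Y}{t'A}\,dt'\Big)dt.$$
This is a weighted average of $(1+t^2\Delta)/Y$, and $Y\le B+2V\le1$. Thus $Z\ge1$, $Z(\infty)=1$, and $ZB\to1$ at the centre.

The coefficient of $X$ in Eq. (12) has a uniformly bounded absolute integral. Integrate that equation from infinity. By (K2), the last term contributes at least $c(1+r)^{-7/2}$. By (K4), the term in $\Delta$ contributes at most $C\delta(1+r)^{-9/2}$ in magnitude. For small $\delta$, using (K3) for the upper bounds,
$$c(1+r)^{-7/2}\le X,\,H\le C(1+r)^{-3},\qquad|X'|,\,|H'|\le Cr(1+r)^{-5}. \tag{19}$$
In particular $j>0$, and $\Pi>0$ by Eq. (13). Therefore
$$\frac1{B+2V}<Z\le\frac1W,\qquad X<Z(3\Omega^2-2q),\qquad\Delta\le C\delta\,VX. \tag{20}$$

These bounds control the light rays. They give $1\le n^2\le(1+v)(1+3v)\le(1+2v)^2$. Since $[n]=u+r^2j/Z-2r^2q/W$, they also give $-2.2v\le d\ln n/d\ln x\le4.1v$ for small $\delta$.

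Equation (7) then has a unique solution, with $0\le\pi/2-\alpha\le\pi\bar v/(1+2\bar v)$. Hence $\cot\alpha\le\pi\bar v$. Using $\int n\,d\chi=\pi/2$ in Eq. (8), we find
$$\sin^{-2}\alpha\le1.013,\qquad-0.4\,\bar v\le\zeta\le0.027,\qquad0.939\le\beta\le1-u+0.41\,\bar v. \tag{21}$$
Thus $b(r)$ is an increasing bijection of $(0,\infty)$, and $0.96\le\sqrt{r/b}\le1.004$.

### 5.3 The disc equation

Let $\tilde q$ be the right side of Eq. (16). We show that it satisfies (K1)–(K3).

In either prescription, Eqs. (17), (18) and (21) give
$$r^2\tilde q\le1.036\times1.013\times1.085\;b^2P\le1.14\,b^2P,\qquad r\tilde q\,dr\le1.22\,bP\,db.$$
By (c), the three quantities in (K1) are at most $0.0297$, $0.149$ and $0.628$.

Where $\tilde q>0$, Eq. (5) gives
$$\gamma\equiv[r^3\tilde q]=\beta\Gamma+3(1-\beta)+(3-4k)\frac{r^2q}W+\frac{r^2j}Z-\Big(\frac1\vartheta-1\Big)[L]. \tag{22}$$
The second and third terms together are at least $3u-3\bar v$. For $k=0$ this is immediate. For $k=1$ it follows from Eq. (21) and $r^2q/W\le3v/2$. Hence
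$$\gamma-3u\ge\beta\Gamma-\big\{2(1/\vartheta-1)+3\bar v\big\}.$$
The expression in braces is less than $0.3$. The integrals in Eqs. (17) and (18) cover complementary ranges, so it is also at most $2.56\times0.63/\sqrt r<1.62/\sqrt r$. On the other hand, (b) and Eq. (21) give $\beta\Gamma\ge\min(0.93,\,1.64/\sqrt r)$. We conclude that
$$\gamma\ge3u+0.02\min(1,r^{-1/2}). \tag{23}$$
Thus $r^3\tilde q$ is non-decreasing, with limit $3/2$. Also $r^3\tilde q\ge b^3P/2\ge1/2$ for $r\ge R_0$. This proves (K2).

Finally, $b/r$, $W$, $Z$, $\vartheta$, their reciprocals and their logarithmic slopes all have purely numerical bounds. So $|\tilde q'|$ is at most a numerical multiple of $|P'(b)|+P(b)/r$. By (a), condition (K3) holds with $K$ depending only on $P$. Moreover, $\tilde q'=o(r)$ at the centre.

### 5.4 The scalar field

Solve
$$\psi'=-\omega\kappa\sqrt{e_+},\qquad\psi(0)=\sqrt{H(0)},\qquad e_+=\max(\psi^2-H,0).$$
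A solution exists for all $r$. It stays positive, since it decreases only while $\psi^2>H$. It is unique, because the right side is non-increasing in $\psi>0$. Set $\tilde\Delta=2Ae_+/(BW)$, which is at most $3e_+$.

Compare $e$ with $\bar e=\frac\delta3r^2(1+r)^{-13/2}$. Equations (17) and (20) give $\kappa\ge1$. Wherever $e\ge\bar e$, Eq. (19) therefore gives
$$e'=-2\omega\kappa\psi\sqrt e-H'\le(C-c\,\omega\sqrt\delta)\,r(1+r)^{-5}.$$
For large $\omega$ and $r>0$ this is smaller than $\bar e'$, since $\bar e'\ge-3\delta r(1+r)^{-5}$. As $e(0)=\bar e(0)=0$, it follows that $e\le\bar e$ everywhere. So $\tilde\Delta$ satisfies (K4).

The map $(q,\Delta)\mapsto(\tilde q,\tilde\Delta)$ thus sends $\mathcal K$ into itself. For fixed $\omega$ its image is uniformly bounded and uniformly Lipschitz, hence relatively compact.

The map is also continuous. Its definition does not involve $q'$. Each step is a dominated integral, the inversion of a strictly monotone function, or an initial value problem with a unique solution. The Lipschitz bounds turn pointwise convergence into locally uniform convergence.

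The Schauder–Tychonoff theorem states that a continuous map of a non-empty closed convex set in a locally convex space into a compact subset of that set has a fixed point. From now on $(q,\Delta)$ is such a point. In particular, $q$ is $C^1$ and obeys Eqs. (22) and (23).

It remains to remove the positive part from $e$. With $y=q/\Omega^2$, Eq. (12) gives
$$\frac{A}{2r\Omega^2}\,\frac{H'}H=3y-2+2u+\frac{Y\Delta}{VX}-\frac{AZ\,y\gamma}{r^2X}, \tag{24}$$
where the last term is absent if $q=0$. By Eqs. (20) and (23), $AZy\gamma/(r^2X)\ge3y/(3-2y)$. Also $3y-3y/(3-2y)<1$, because $6y^2-8y+3>0$. The right side of Eq. (24) is therefore at most $-1+2u+C\delta<0$.

Thus $H'<0$ for $r>0$, and $e'=-H'>0$ wherever $e\le0$. If $e(r_1)\le0$ for some $r_1>0$, then $e$ would have a negative interior minimum on $[0,r_1]$, which is impossible. Hence *Eq. (15) holds, and the field decreases strictly from its central value to zero.*

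### 5.5 From the field to the potential

Since $\phi$ is strictly monotone, $8\pi U=Bj-\Pi$ defines $U$ as a function of $\phi^2$. All three relations (14) now hold. For $r>0$ the field is $C^2$. Dividing the conservation law (13) by $\phi'\ne0$ gives the Klein–Gordon equation,
$$\frac{dU}{d\phi^2}=\frac{\omega^2}B+\frac{\sqrt Z}{r^2\phi}\Big(r^2B\sqrt Z\,\phi'\Big)'. \tag{25}$$
We must check the two ends of the radial range, and the sign of $U$.

*The centre.* Since $q'=o(r)$, Eq. (24) gives $H'=-a_0r+4e/r+o(r)$ with $a_0>0$. The bounded function $s=\sqrt e/r$ therefore obeys
$$r(s^2)'=a_0-2\omega\kappa(0)\psi(0)\,s-6s^2+o(1).$$
The polynomial on the right decreases for $s\ge0$ and has one positive root $s_0$. If $s$ differed from $s_0$ by a fixed amount at arbitrarily small radii, inward integration would make $s^2$ unbounded or negative. So $s\to s_0$ and $rs'\to0$.

It follows that $\psi''$ and $\psi'/r$ have the same limit. The field is then $C^2$ at the centre, and the right side of Eq. (25) is continuous there. The metric is also $C^2$ in Cartesian coordinates. Indeed, $B''$ and $B'/r$ have a common limit, and $(1-ZB)/r^2=2Z\Omega^2-\Pi$ has two bounded derivatives.

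*Infinity.* The three middle terms in Eq. (22) are $O(1/r)$. After multiplication by $\sqrt r$, the other two have limits, by (a) and Eq. (5). So $r^{3/2}(r^3q)'$ has a limit, which is positive by (K2). Equation (12) then gives
$$H\sim a_1r^{-7/2},\qquad H'\sim-\tfrac72a_1r^{-9/2},\qquad a_1>0.$$
The bounded function $s=r^{11/4}\sqrt e$ obeys
$$(s^2)'/r=\tfrac72a_1-2\omega\sqrt{a_1}\,s+o(1),$$
and so it tends to the positive root of the right side. Hence $e'=o(r^{-9/2})$, and both $\psi'/\psi$ and $\psi''/\psi$ tend to zero. By Eq. (25), $dU/d\phi^2\to\omega^2$.

Thus $U$ is $C^1$ on $[0,\phi(0)^2]$, with $U(0)=0$. It may be continued freely to larger field values.

*Energy conditions.* Insert $j=H/B^2+\Delta/A$ in Eq. (13) and integrate from infinity. Since $H$ decreases,
$$0<\Pi\le(1-B+C\delta)\,H/B\le Bj/6.$$
Hence $U>0$, which gives the dominant energy condition. The strong condition follows from $4\pi(\rho+p_r+2p_t)=Bj+\Pi-\Delta>0$.

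Finally, $2m/r=2ZV-r^2\Pi<2v$ for $r>0$. The total mass is 1, because $r^3\Omega^2\to1$ and $r^3\Pi\to0$. We have proved the following.

**Theorem 1.** *Let $P$ be admissible, and choose prescription (I) or (II). For every sufficiently large $\omega$ there are a $C^1$ potential $U(|\Phi|^2)$ and a $C^2$, asymptotically flat, nodeless boson star of unit mass whose disc has the profile $P$. The potential is positive for $\Phi\ne0$, with $U(0)=0$ and boson mass $\sqrt{U'(0)}=\omega$. The star obeys the dominant and strong energy conditions and has $2m/r<0.072$. It admits a stable circular orbit at every $r>0$.*

*In particular, $P=P_S$ gives a star with the Schwarzschild flux at every radius in prescription (I), and a star with the Schwarzschild face-on direct image in prescription (II). In each case the spectra coincide at all frequencies, for equal mass and accretion rate.*

For $P=P_S$ the angular velocity is constant in a central region, so nothing is dissipated there. This is consistent with the conservation laws behind Eq. (4), but a shear viscosity could not drive inflow through that region. The spectral degeneracy does not rely on this feature. *With $P=\hat P_S$, the angular velocity decreases strictly, the disc shines at every $r>0$, and the spectrum of the unbounded disc is still exactly that of the black hole.*

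## 6. Exponentially localized stars

The stars just found have frequency equal to the boson mass, and their density falls as $r^{-7/2}$. The usual boson stars have lower frequency and decay exponentially. We now examine this difference, using prescription (I).

### 6.1 A disc of finite size

The discs in [1,3] end at a finite radius $R_{out}$. We can then alter the star beyond some $R>R_{out}$, provided that the interior, the total mass and the normalization $B(\infty)=1$ are all preserved.

Regard $\phi$ as a free function on $[R,\infty)$. Put
$$\mathcal N=\frac{2\omega^2\phi^2}B+2\Big(1-\frac{2m}r\Big)\phi'^2,\qquad g=\frac{m+4\pi r^3p_r}{r(r-2m)}.$$
The field equations are
$$m'=4\pi r^2(\mathcal N-p_r),\qquad(\ln B)'=2g,\qquad p_r'=-\mathcal Ng-\frac4r\Big(1-\frac{2m}r\Big)\phi'^2, \tag{26}$$
with $(m,B,p_r)\to(1,1,0)$ at infinity. As before, any solution with $\phi'<0$ satisfies Eq. (25) with $U=\mathcal N/2-p_r$.

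Suppose $\|\phi\|\equiv\sup r^{8/5}(|\phi|+|\phi'|)<1$. Write Eqs. (26) as integral equations from infinity, on the set
$$|m-1|\le\tfrac12,\qquad|\ln B|\le1,\qquad r^{16/5}|p_r|\le2.$$
For fixed $\omega$ and large $R$, they map this set into itself. Their Lipschitz constant in the corresponding supremum norm is $O(R^{-1/5})$. The solution is therefore unique, and the data $\mathcal E(\phi)=(m,\ln B,p_r)|_{r=R}$ are $C^1$ functions of $\phi$. The field $\phi_*$ of Theorem 1 has norm $O(R^{-3/20})$, so this applies to it.

We claim that the three data can be adjusted independently. Vary $\phi_*$ by $\phi_*\eta(\xi)$, where $\xi=r/R$ and $\eta$ is smooth and supported in $(1,2)$. Multiply the first variations of $m$, $\ln B$ and $p_r$ by $R^{1/2}$, $R^{3/2}$ and $R^{9/2}$, and call them $w_1,w_2,w_3$. Since $\mathcal N\sim a_2r^{-7/2}$ with $a_2>0$, the linearized equations converge uniformly, as $R\to\infty$, to
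$$\frac{dw_1}{d\xi}=8\pi a_2\,\xi^{-3/2}\eta,\qquad\frac{dw_2}{d\xi}=\frac{2w_1}{\xi^2},\qquad\frac{dw_3}{d\xi}=-2a_2\,\xi^{-11/2}\eta,\qquad w_i(2)=0.$$
The values $w_i(1)$ are non-zero multiples of the integrals of $\eta$ against $\xi^{-3/2}$, $\xi^{-3/2}-\xi^{-5/2}$ and $\xi^{-11/2}$. These functions are linearly independent. For a large fixed $R$ we can thus choose $\eta_1,\eta_2,\eta_3$ on whose span the derivative of $\mathcal E$ is invertible.

Next let $\mu^2=\omega^2+1$. On the Schwarzschild background, the free field of mass $\mu$ has a positive solution at large $r$ with $\phi'/\phi\to-1$. Its back-reaction is quadratic in $\phi$, and so exponentially small. Successive approximations from infinity then give the usual boson star tail $\phi_T$. This is an exact solution on a half-line, with $U=\mu^2\phi^2$ and total mass 1.

For large $S$, let $\phi_S$ follow $\phi_*$ up to $r=S$, then fall as $e^{-2r}$ until it meets $\phi_T$, and follow $\phi_T$ afterwards. Smooth the corners so that $-3\le\phi_S'/\phi_S<0$ and $\phi_S\le2\phi_*$. Then $\|\phi_S-\phi_*\|=O(S^{-3/20})$.

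By the implicit function theorem, there are coefficients $t_i$, tending to zero as $S\to\infty$, such that
$$\mathcal E\Big(\phi_S+\phi_*\sum_it_i\eta_i\Big)=\mathcal E(\phi_*).$$
The new field is strictly decreasing, and the new exterior joins smoothly onto the old interior. By uniqueness, $U=\mu^2\phi^2$ far out.

For $r\ge R$, the bounds $-3\phi\le\phi'<0$ and Eq. (26) give $p_r=O(\phi^2/r)$, uniformly in $R$ and $S$. Hence $U>0$ if $R$ was chosen large. Also $3\Omega^2-2q=O(r^{-16/5})$ by Eq. (11). So $[L]=\frac12+O(R^{-1/5})$, and the orbits remain stable.

**Theorem 2.** *For every finite $R_{out}$ there is an exponentially localized, nodeless boson star of unit mass whose flux equals the Schwarzschild flux at every $r\le R_{out}$. All its circular orbits are stable. Its potential is $C^1$, is positive for $\Phi\neq0$, and equals $\mu^2|\Phi|^2$ near $\Phi=0$, with $\mu>\omega$.*

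### 6.2 An obstruction for analytic potentials

Now consider a star of mass $M>0$ with a real analytic potential, and with $\phi$ and $\phi'$ decaying exponentially. Suppose its disc covers $0<r<\infty$, with stable orbits and $D\ge0$.

The spectrum determines the area $\mathcal A(t)$ on which $D>t$; this is the inverse black body problem [14]. Indeed, for $l=4,5,\dots$, the moment $\int\nu^{l-4}\mathcal L\,d\nu$ is a fixed multiple of $\int T^l\,r\,dr$. Since $T$ is bounded, these moments determine the distribution of area over $T>0$.

At large $r$ the metric differs from Schwarzschild by exponentially small terms. Up to such terms, Eq. (4) gives
$$D=\frac{d}{r^3(1-3M/r)}\left(1-\frac{\ell}{\sqrt r}+\sqrt{\frac{3M}r}\operatorname{artanh}\sqrt{\frac{3M}r}\right),$$
where $d=3M\dot M/8\pi$ and $\ell$ is a constant. Put $r_0=(d/t)^{1/3}$, and let $\mathcal A_0$ be the area on which $D=0$. Solving $D=t$ for $r$, we find as $t\to0$
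$$\frac{\mathcal A(t)+\mathcal A_0}\pi=r_0^2-\frac23\ell\,r_0^{3/2}+\Big(4M-\frac29\ell^2\Big)r_0+c_3r_0^{1/2}+c_4+o(1).$$
Here $c_3$ and $c_4$ depend only on $\ell$ and $M$. The first three terms fix $d$, $\ell$ and $M$. The constant term then fixes $\mathcal A_0$.

The same expansion holds for a black hole, where $\mathcal A_0=36\pi M^2$. For the star, the field equations are analytic ordinary differential equations, so $D$ is analytic for $r>0$. It is not identically zero, and so $\mathcal A_0=0$. The two spectra must differ.

An unknown distance or inclination does not help. Multiplying a black hole spectrum by $\lambda^2$ amounts to replacing $(M,\dot M)$ by $(\lambda M,\lambda^2\dot M)$.

**Theorem 3.** *In prescription (I), an unbounded disc reaching the centre of an exponentially localized boson star with an analytic potential never has a spectrum proportional to that of an unbounded Schwarzschild disc, whatever the masses and accretion rates.*

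## 7. Conclusions

We have constructed boson stars whose thin discs have exactly the spectrum of a Schwarzschild black hole of the same mass and accretion rate. They are weakly relativistic, with central redshift below $0.085$, and have neither a photon sphere nor a marginally stable orbit. The approximate degeneracy found in [2,3] therefore becomes exact once the self-interaction is left free, and it persists under face-on ray tracing.

Within this disc model, the spectral test proposed in [1] needs an assumption about the potential. Theorem 3 supplies one that is sufficient, in principle, for an unbounded disc. Our stars do not reproduce the higher-order images of a black hole, and we have not matched ray-traced images at non-zero inclination. Their dynamical stability remains open.

## References

[1] D. F. Torres, Nucl. Phys. B **626**, 377 (2002), hep-ph/0201154.

[2] F. S. Guzmán, Phys. Rev. D **73**, 021501 (2006), gr-qc/0512081.

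[3] F. S. Guzmán and J. M. Rueda-Becerril, Phys. Rev. D **80**, 084023 (2009), arXiv:1009.1250.

[4] C. Millauro et al., *Accretion discs onto supermassive compact objects: a portal to dark matter physics in active galaxies*, arXiv:2402.12491.

[5] J. L. Rosa, C. F. B. Macedo and D. Rubiera-Garcia, *Imaging compact boson stars with hot-spots and thin accretion disks*, arXiv:2303.17296.

[6] J. L. Rosa, J. Pelle and D. Pérez, *Accretion disks and relativistic line broadening in boson star spacetimes*, arXiv:2403.11540.

[7] H. Olivares et al., Mon. Not. R. Astron. Soc. **497**, 521 (2020).

[8] C. A. R. Herdeiro, A. M. Pombo, E. Radu, P. V. P. Cunha and N. Sanchis-Gual, JCAP **04** (2021) 051.

[9] V. Jaramillo, L. Meneses, H. R. Olivares Sánchez, C. Herdeiro, D. Núñez and S.-Y. Zhou, *The imitation game (r)evolutions: Q-star effective shadow from GRMHD analysis*, arXiv:2603.16995.

[10] O. Bechmann and O. Lechtenfeld, Class. Quantum Grav. **12**, 1473 (1995); K. A. Bronnikov and G. N. Shikin, Grav. Cosmol. **8**, 107 (2002).

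[11] M. Colpi, S. L. Shapiro and I. Wasserman, Phys. Rev. Lett. **57**, 2485 (1986).

[12] D. N. Page and K. S. Thorne, Astrophys. J. **191**, 499 (1974).

[13] J.-P. Luminet, Astron. Astrophys. **75**, 228 (1979).

[14] N. N. Bojarski, IEEE Trans. Antennas Propag. **30**, 778 (1982).
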